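\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\uz}{\underline{z}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Nm}{\operatorname{Nm}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Maintheorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof that the Weierstrass root finder is not generally convergent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Weierstrass method approximates all roots of a polynomial at once.
  Reinke, Schleicher and Stoll proved that it has attracting cycles of
  period~$4$ for open sets of polynomials of every degree $d\ge3$, and that
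  for cubic polynomials periods $2$ and~$3$ are impossible. Their proof depends
  on Gr\"obner basis computations.

  We give an elementary proof of both statements. In Cardano's coordinates, a
  discrete Fourier transform along the cycle makes the equations for
  periods $2$ and~$3$ factor, so that they can be solved by hand. We also write
  down an attracting $4$-cycle in terms of square roots. What remains is to
  multiply explicit $2\times2$ matrices and to check a table with ten rows.
\end{abstract}

\maketitle

\section{Introduction}

One would like an iterative root finder to succeed for most polynomials and most
starting values. Following McMullen~\cite{McM}, a method is called
\emph{generally convergent} in degree~$d$ if, for an open dense set of polynomials
of that degree, it finds the roots from an open dense set of starting values.
Newton's method fails this test: for $Z^3-2Z+2$ it has the attracting cycle
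$0\mapsto1\mapsto0$, which survives perturbation.

The Weierstrass (or Durand--Kerner) method for a monic polynomial~$p$ of
degree~$d$ iterates the map $W_p\colon\uz\mapsto\uz'$ given by
\begin{equation}\label{Eq:W}
  z_k'=z_k-\frac{p(z_k)}{\prod_{j\ne k}(z_k-z_j)}\qquad(1\le k\le d),
\end{equation}
which is defined on the vectors in~$\C^d$ with distinct entries. Despite its
reliability in practice, it fails the test as well. This is the main theorem of
Reinke, Schleicher and Stoll~\cite{RSS}.

\begin{Maintheorem}[Failure of general convergence]\label{MT}\strut
  \begin{enumerate}[\upshape(1)]
    \item For each $d\ge3$, the map $W_p$ has an attracting cycle of period~$4$
      for all $p$ in a non-empty open set of polynomials of degree~$d$. Hence the
      Weierstrass method is not generally convergent in any degree $d\ge3$.
    \item If $p$ is any cubic polynomial, then every cycle of~$W_p$ of period $2$
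      or~$3$ has a multiplier of absolute value greater than~$1$. No such cycle
      is attracting.
  \end{enumerate}
\end{Maintheorem}

The proof in~\cite{RSS}, the only one we know of, computes the curves of periodic
points and the relations between their multipliers with Gr\"obner bases. The
attracting $4$-cycle is located on a plane sextic of genus~$1$. The hardest case
is period~$3$: two curves of genus~$19$ are found by elimination, a relation of
degree~$12$ between the multipliers is found by sampling and interpolation, and
this relation is tested on an $18\times18$ grid on a torus. Recently, Grabbel,
Srkalovic and Schleicher~\cite{GSS} found attracting $4$-cycles for the related
Ehrlich--Aberth method, by a computer search verified in interval arithmetic.

Our proof needs no elimination and no theory of algebraic curves. For cubics,
$W_p$ is Newton's method for Cardano's system $uv=a$, $u^3+v^3=b$. We expand a
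cycle $(u_j,v_j)$ as a finite Fourier series in~$j$. For period~$3$, the
resulting equations imply that a product of three binomials vanishes
(Lemma~\ref{L:factor}), and after that only linear equations have to be solved.
All cubics are treated together, including $Z^3$ and $Z^3-1$. Two routine but
sizeable calculations remain: the product of three matrices in
Lemma~\ref{L:charpoly}, and Table~\ref{Tab}. Both are specified in full and use
nothing beyond arithmetic. Part~(1) needs neither of them; it follows from
Section~\ref{Sec:W} and Proposition~\ref{P:4} alone.

We use no result of~\cite{RSS}, but we owe several ideas to that paper: to look for
$4$-cycles with a transposition symmetry, where in parameter space to look, and
how to raise the degree (Lemma~\ref{L:lift}). The multiplier relations that we
derive for periods $2$ and~$3$ were first found there, in
Propositions~5.3--5.5. The interpretation of $W_p$ as a Newton map goes back
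to Kerner~\cite{Ke}. Lemma~\ref{L:test} is a variant of the classical inclusion
of zeros by Weierstrass corrections~\cite{Sm,BH}. We do not discuss the second
theorem of~\cite{RSS}, on escaping orbits.

\subsection*{Structure of this paper}

Section~\ref{Sec:W} reduces the problem to a map of the plane.
Section~\ref{Sec:Per} determines the cycles of periods $2$ and~$3$.
In Section~\ref{Sec:Cubic} we estimate their multipliers, construct the
$4$-cycle, and deduce Theorem~\ref{MT}.

\subsection*{Notation and conventions}

Polynomials to be solved are monic, and periods are exact. The \emph{multiplier
matrix} of a cycle is the Jacobi matrix of the first return map at one of its
points, and its eigenvalues are the \emph{multipliers}. We write $\DD$ for
Jacobi matrices. Throughout,
\[ \omega=e^{2\pi i/3},\qquad \kappa=1+3\omega,\qquad \rho=4+3\omega, \]
so that $\kappa\bar\kappa=7$, $\rho\bar\rho=13$ and $\rho+\bar\rho=5$.

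\section{The Weierstrass method}\label{Sec:W}

\subsection{Cubic polynomials}

Formula~\eqref{Eq:W} is compatible with translations, so we may write every cubic
as $p=Z^3-3aZ-b$.

\begin{Lemma}[Cardano's coordinates]\label{L:cardano}
  The map $W_p$ takes values in the plane $z_1+z_2+z_3=0$. In the coordinates
  $z_k=\omega^ku+\omega^{-k}v$ on this plane, it is the Newton map~$N$ of
  $F(u,v)=(uv-a,\,u^3+v^3-b)$. Explicitly, $(u',v')=N(u,v)$ is defined for
  $u^3\ne v^3$ by
  \begin{equation}\label{Eq:N}
    u'v+uv'-uv=a,\qquad 3u^2u'+3v^2v'-2u^3-2v^3=b .
  \end{equation}
  With $e=u-u'$ and $h=v-v'$, we have
  \begin{equation}\label{Eq:M}
    \DD N=\frac1{u^3-v^3}
    \begin{pmatrix}2u^2e-v^2h& v(2uh-ve)\\ u(uh-2ve)& u^2e-2v^2h\end{pmatrix},
    \qquad \det\DD N=\frac{2(ue^2-vh^2)}{u^3-v^3}.
  \end{equation}
\end{Lemma}

\begin{proof}
  Let $V(\uz)=\prod_k(Z-z_k)$. By~\eqref{Eq:W}, the monic cubics $p$ and
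  \[ V(\uz)+\DD V(\uz)(\uz'-\uz)=V(\uz)+\sum_k(z_k-z_k')\prod_{j\ne k}(Z-z_j) \]
  agree at $z_1,z_2,z_3$, so they are equal. Thus $W_p$ is Newton's method for
  $V(\uz)=p$, and the coefficient of~$Z^2$ gives $\sum z_k'=0$. On the plane we have
  $V=Z^3-3uvZ-(u^3+v^3)$, and the $z_k$ are distinct if and only if $u^3\neq v^3$.
  Differentiating~\eqref{Eq:N} gives
  \[ v\,du'+u\,dv'=h\,du+e\,dv,\qquad u^2du'+v^2dv'=2ue\,du+2vh\,dv, \]
  and \eqref{Eq:M} follows.
\end{proof}

So $W_p$ and $N$ have the same cycles and the same multipliers, except for an
additional multiplier~$0$ of~$W_p$. We write $\chi(X)$ for the characteristic
polynomial of the $2\times2$ multiplier matrix of a cycle of~$N$.

Any linear map $\Omega$ with $F\circ\Omega=F$ commutes with~$N$; examples are
$(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(\bar\omega u,\omega v)$. If $\Omega$ has
order~$m$ and $N^{\circ k}(q)=\Omega q$, then $q$ is a fixed point of
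$\Omega^{-1}N^{\circ k}$, and therefore
\begin{equation}\label{Eq:sym}
  \DD N^{\circ km}(q)=\bigl(\Omega^{-1}\,\DD N^{\circ k}(q)\bigr)^m .
\end{equation}

\subsection{Multipliers and attraction}

A cycle whose multipliers lie in the open unit disk is attracting, because the
first return map is a local contraction in a suitable norm. By the implicit
function theorem, such a cycle persists for all nearby polynomials. The converse
that we need is standard too.

\begin{Lemma}[Large multipliers prevent attraction]\label{L:repel}
  If a cycle of~$N$ has a multiplier of absolute value greater than~$1$, then the
  points whose orbits converge to it form a null set in~$\C^2$.
\end{Lemma}

\begin{proof}
  Let $G$ be the first return map at a point $q$ of the cycle. Split
  $\C^2=E_+\oplus E_-$ according to the eigenvalues of $\DD G(q)$ of absolute value
  $>1$ and $\le1$, and choose adapted norms. Take two points in a small closed
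  ball about~$q$. If the $E_+$-component of their difference is at least as
  long as the $E_-$-component, then the same holds for their images, and the
  $E_+$-component grows by at least a fixed factor greater than~$1$. So the compact set of
  points whose $G$-orbits stay in the ball meets each translate of~$E_+$ at most once,
  and it is a null set. Every orbit that converges to the cycle visits this set.
  Preimages of null sets under~$N$ are null, since $\det\DD N$ does not vanish
  identically: for $v=0$ it equals $2(u^3-b)^2/(9u^6)$.
\end{proof}

\begin{Lemma}[Raising the degree; cf.\ {\cite[Lemma~3.7]{RSS}}]\label{L:lift}
  Let $p$ have any degree~$d$. If $W_p$ has an $n$-cycle with all multipliers in the
  open unit disk, then so does $W_{(Z-c)p}$ for all sufficiently large~$|c|$.
\end{Lemma}

\begin{proof}
  By~\eqref{Eq:W}, we have $W_{(Z-c)p}(\uz,c)=(W_p(\uz),c)$, so the cycle lifts to the
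  invariant hyperplane $z_{d+1}=c$. At $(\uz,c)$ the Jacobi matrix is block
  triangular, with diagonal blocks $\DD W_p(\uz)$ and $1-p(c)/\prod_{j\le d}(c-z_j)$.
  The latter tends to~$0$ as $c\to\infty$, and hence so does the one new multiplier.
\end{proof}

\section{Algebraic description of periodic orbits}\label{Sec:Per}

Along a cycle $(u_j,v_j)$, the left sides of~\eqref{Eq:N} do not depend on~$j$, so
their non-constant Fourier coefficients vanish. These coefficients are easy to read
off. The left sides arise from the products $uv$, $u^3$, $v^3$ by a single rule: in
a product of $k$ factors, replace one factor at a time by its successor, add the
results, and subtract $k-1$ times the original product. A product of geometric
sequences with ratios $\theta_1,\dots,\theta_k$ is thereby multiplied by the
\emph{weight} $\theta_1+\dots+\theta_k-(k-1)$.

\begin{Proposition}[Cycles of period $2$]\label{P:list2}
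  Every $2$-cycle of~$N$ has the form
  \[ (k\alpha,\,l\gamma)\longleftrightarrow(-l\alpha,\,-k\gamma)
     \qquad\text{with } k+l=2, \]
  where $\alpha^3+\gamma^3=0$ or $kl=8/3$.
\end{Proposition}

\begin{proof}
  Write $u_j=\mu+(-1)^j\alpha$ and $v_j=\nu+(-1)^j\gamma$, with
  $(\alpha,\gamma)\ne(0,0)$. The coefficients of $(-1)^j$ give
  \[ \mu\gamma+\nu\alpha=0,\qquad 3\mu^2\alpha+5\alpha^3+3\nu^2\gamma+5\gamma^3=0 . \]
  So $(\mu,\nu)=s(\alpha,-\gamma)$ for some~$s$, and $(3s^2+5)(\alpha^3+\gamma^3)=0$.
  Put $k=1+s$ and $l=1-s$.
\end{proof}

For a $3$-cycle, we write
\[ u_j=\mu+\alpha\omega^j+\beta\omega^{-j},\qquad
   v_j=\nu+\gamma\omega^j+\delta\omega^{-j}. \]
The weights in the coefficient of~$\omega^j$ are $\omega$,
$2\omega^2-1=\omega\kappa$ and $2\omega+\omega^2-2=\omega\rho$; those in the
coefficient of~$\omega^{-j}$ are their conjugates. We obtain
\begin{gather}
  \mu\gamma+\nu\alpha+\kappa\beta\delta=0,\qquad
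  \mu\delta+\nu\beta+\bar\kappa\alpha\gamma=0,\label{Eq:quad}\\
  U_1+V_1=0,\qquad U_2+V_2=0,\label{Eq:cub}
\end{gather}
where
\begin{align*}
  U_1&=\mu^2\alpha+\kappa\mu\beta^2+\rho\alpha^2\beta,&
  V_1&=\nu^2\gamma+\kappa\nu\delta^2+\rho\gamma^2\delta,\\
  U_2&=\mu^2\beta+\bar\kappa\mu\alpha^2+\bar\rho\alpha\beta^2,&
  V_2&=\nu^2\delta+\bar\kappa\nu\gamma^2+\bar\rho\gamma\delta^2 .
\end{align*}
The next identity is the key to the proof.

\begin{Lemma}[Factorization]\label{L:factor}
  The equations~\eqref{Eq:quad} imply
  \[ U_1V_2-U_2V_1=3(\alpha\delta-\beta\gamma)(\mu\nu-4\alpha\delta)(\mu\nu-4\beta\gamma). \]
\end{Lemma}

\begin{proof}
  Put $D=\alpha\delta-\beta\gamma$, $E=\alpha\delta+\beta\gamma$ and
  $\Pi=\alpha\beta\gamma\delta$. Expanding gives
  \begin{align*}
    U_1V_2-U_2V_1={}&D(\mu^2\nu^2-7\mu\nu E+13\Pi)
      +\mu\nu\bigl[\bar\kappa\alpha\gamma(\mu\gamma-\nu\alpha)
                   -\kappa\beta\delta(\mu\delta-\nu\beta)\bigr]\\
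    &+\bar\rho\bigl[\alpha\gamma(\mu^2\delta^2-\nu^2\beta^2)
                   +\kappa\beta^2\delta^2(\mu\gamma-\nu\alpha)\bigr]\\
    &+\rho\bigl[\beta\delta(\nu^2\alpha^2-\mu^2\gamma^2)
                   -\bar\kappa\alpha^2\gamma^2(\mu\delta-\nu\beta)\bigr].
  \end{align*}
  Use~\eqref{Eq:quad} to remove $\kappa$ and $\bar\kappa$. The first bracket becomes
  $2\mu\nu D$, and each of the other two becomes $D(\mu^2\gamma\delta+\nu^2\alpha\beta)$.
  Also by~\eqref{Eq:quad}, $(\mu\gamma+\nu\alpha)(\mu\delta+\nu\beta)=7\Pi$, that is,
  $\mu^2\gamma\delta+\nu^2\alpha\beta=7\Pi-\mu\nu E$. As $\rho+\bar\rho=5$, the total is
  $3D(\mu^2\nu^2-4\mu\nu E+16\Pi)$.
\end{proof}

For $\zeta\ne0$, we put $\tau=\zeta^3$ and define
\begin{equation}\label{Eq:family}
  \begin{aligned}
    \hat u(\zeta)&=6+3\zeta+4\zeta^{-1}-2\bar\kappa\zeta^{2},\qquad&
    A&=8-\kappa\rho\,\tau^{-1},\\
    \hat v(\zeta)&=6+3\zeta^{-1}+4\zeta-2\kappa\zeta^{-2},&
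    B&=8-\bar\kappa\bar\rho\,\tau .
  \end{aligned}
\end{equation}

\begin{Proposition}[Cycles of period $3$]\label{P:list3}
  Up to interchanging $u$ and~$v$, every $3$-cycle of~$N$ is of one of the
  following types.
  \begin{enumerate}[\upshape(a)]
    \item It lies on a complex line.
    \item It satisfies $(u_{j+1},v_{j+1})=(\bar\omega u_j,\omega v_j)$.
    \item It is given by $u_j=\frac\mu6\,\hat u(\omega^j\zeta)$ and
      $v_j=\frac\nu6\,\hat v(\omega^j\zeta)$, where $\mu,\nu,\zeta\ne0$ and
      $(\mu^3:\nu^3)=(A:B)$.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  By~\eqref{Eq:cub}, one of the three factors in Lemma~\ref{L:factor} vanishes.
  If $\alpha\delta=\beta\gamma$, we have~(a). Assume that $\alpha\delta\ne\beta\gamma$.
  Interchanging $u$ and~$v$ interchanges the other two factors, so we may assume
  $\mu\nu=4\alpha\delta$.

  Suppose $\mu\nu=0$. Then one of $\mu,\nu$ and one of $\alpha,\delta$ vanish, while
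  $\beta\gamma\ne0$. In each of the four cases, \eqref{Eq:quad} forces
  $\mu=\nu=\alpha=\delta=0$, which is~(b).

  If $\mu\nu\neq0$, we can write $\alpha=\mu\zeta/2$ and $\delta=\nu/(2\zeta)$. Then
  \eqref{Eq:quad} is a linear system for $\beta/\mu$ and~$\gamma/\nu$, with the unique
  solution
  \[ \beta=\mu\,\frac{2-\bar\kappa\tau}{3\zeta},\qquad
     \gamma=\nu\,\frac{\zeta(2-\kappa\tau^{-1})}{3}. \]
  This gives the formulas for $u_j$ and~$v_j$ in~(c). Substituting, we find
  $(U_1,U_2)=\mu^3B\,w$ and $(V_1,V_2)=-\nu^3A\,w$, where
  \[ w=\frac1{36\zeta^2}\Bigl(2\kappa-(\kappa+6)\tau,\
        \zeta(\bar\kappa+6-2\bar\kappa\tau)\Bigr). \]
  We have $w\ne0$, since $|2\kappa|^2=28\neq37=|\kappa+6|^2$. So \eqref{Eq:cub} gives
  $\mu^3B=\nu^3A$. Finally, $(A,B)\ne(0,0)$, since $|\kappa\rho|^2=91\ne64$.
\end{proof}

\section{Cycles for cubic polynomials}\label{Sec:Cubic}

We call a cycle \emph{unstable} if it has a multiplier of absolute value greater
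than~$1$. If a cycle of~$N$ is not unstable, then
\begin{equation}\label{Eq:stable}
  \chi(X)=X^2-tX+s\qquad\text{with } |t|\le2,\ |s|\le1 .
\end{equation}

In one case we will refute~\eqref{Eq:stable} by showing that two polynomials have no
common zero. Fix distinct \emph{nodes} $r_1,\dots,r_n\in\C$, and put, for any
polynomial~$f$,
\[ f_k=\frac{f(r_k)}{\prod_{j\ne k}(r_k-r_j)},\qquad
   f_k^*=\sum_{j\ne k}\frac{|f_j|}{|r_k-r_j|}. \]
The $f_k$ are the Weierstrass corrections from~\eqref{Eq:W}.

\begin{Lemma}[Separation of zeros]\label{L:test}
  Let $f$ and $g$ be monic of degree~$n$. Suppose that for every~$k$,
  \[ f_k^*\le\tfrac16,\qquad 15|f_k|\le\min_{j\ne k}|r_k-r_j|,\qquad
     |g_k|>\tfrac32|f_k|\bigl(1+\tfrac{10}9g_k^*\bigr). \]
  Then $f$ and $g$ have no common zero.
\end{Lemma}

\begin{proof}
  Let $r$ be a common zero. It is not a node, since all $g_k\ne0$. Lagrange
  interpolation gives
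  \[ 1+\sum_j\frac{f_j}{r-r_j}=0=1+\sum_j\frac{g_j}{r-r_j}. \]
  Let $r_k$ be a node nearest to~$r$, so that $|r-r_j|\ge\frac12|r_k-r_j|$ for
  $j\neq k$. The first equation yields $|f_k|/|r-r_k|\ge1-2f_k^*\ge\frac23$. Hence
  $|r-r_k|\le\frac32|f_k|$, and so in fact $|r-r_j|\ge\frac9{10}|r_k-r_j|$. The second
  equation now yields $|g_k|\le|r-r_k|(1+\frac{10}9g_k^*)$, a contradiction.
\end{proof}

\subsection{Points of order $2$}

\begin{Proposition}\label{P:2}
  Every $2$-cycle of~$N$ is unstable.
\end{Proposition}

\begin{proof}
  In the notation of Proposition~\ref{P:list2}, the Jacobi matrix~\eqref{Eq:M} at
  $(k\alpha,l\gamma)$ is
  \[ \frac2{\alpha^3k^3-\gamma^3l^3}
     \begin{pmatrix}2\alpha^3k^2-\gamma^3l^2&\alpha\gamma^2l(2k-l)\\
       \alpha^2\gamma k(k-2l)&\alpha^3k^2-2\gamma^3l^2\end{pmatrix}. \]
  At the other point, $k$ and $l$ are interchanged. Put $m=kl$,
  $\Sigma=(\alpha^3+\gamma^3)^2$, $\Gamma=\alpha^3\gamma^3$ and
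  $w=(k^3+l^3)^2=(8-6m)^2$. The product of the two denominators is
  $\Sigma m^3-\Gamma w\ne0$. Over this denominator, the trace of the product of the
  matrices has numerator $20\Sigma m^2-4\Gamma(w+16)$, and the determinant has
  numerator $64(\Sigma m-4\Gamma)$. Thus
  \[ (\Sigma m^3-\Gamma w)\,\chi(X)=\Sigma m(mX-4)(mX-16)-\Gamma(X-4)(wX-64). \]
  If $\Sigma=0$, then $4$ is a multiplier. Otherwise $m=8/3$ and $w=64$, which gives
  $\chi(2)=-2$. But \eqref{Eq:stable} would imply $|\chi(2)-4|\le5$.
\end{proof}

\subsection{Points of order $3$}

We begin with the two special types in Proposition~\ref{P:list3}. For type~(a) we use
a classical fact \cite[\S14]{Mi}: if all critical orbits of a rational map of the
sphere of degree at least~$2$ are finite, then each of its cycles is repelling or
contains a critical point.

\begin{Proposition}\label{P:3ab}
  The $3$-cycles of types \textup{(a)} and \textup{(b)} are unstable.
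\end{Proposition}

\begin{proof}
  (a) Choose an affine coordinate $x$ on the line~$L$ in which the cycle is
  $x_j=\xi\omega^j+\eta\omega^{-j}$, with $(\xi,\eta)\ne(0,0)$. Each component of $F|_L$
  is a polynomial $\phi=\phi_0+\phi_1x+\phi_2x^2+\phi_3x^3$ with
  $\phi(x_j)+\phi'(x_j)(x_{j+1}-x_j)=0$ for all~$j$. The constant Fourier coefficient of
  this equation determines $\phi_0$ from $\phi_1,\phi_2,\phi_3$, and the other two read
  \[ \xi\phi_1+\kappa\eta^2\phi_2+3\rho\xi^2\eta\,\phi_3=0,\qquad
     \eta\phi_1+\bar\kappa\xi^2\phi_2+3\bar\rho\xi\eta^2\phi_3=0 . \]
  The minors $\bar\kappa\xi^3-\kappa\eta^3$ and $3(\bar\rho-\rho)\xi^2\eta^2$ do not both
  vanish, so $\phi$ is unique up to a scalar. Hence $F|_L$ is a constant vector
  times one polynomial~$\phi$, and $\phi'(x_j)\ne0$ because $\DD F$ is invertible on the
  cycle. So near the cycle, $N$ preserves $L$ and acts on it as the Newton map
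  $N_\phi(x)=x-\phi(x)/\phi'(x)$.

  If $uv-a$ is not identically zero on~$L$, then $\deg\phi\le2$. Otherwise $L$ is a
  coordinate axis, and we may take $\phi$ to be $u^3-b$ or $v^3-b$. In either case, an
  affine change of coordinate makes $\phi$ a multiple of $x^n-c$ with $n\le3$. If $n=1$
  or $c=0$, then $N_\phi$ is constant or a linear contraction and has no $3$-cycle.
  In the remaining cases, the critical points of $N_\phi$ are the roots of~$\phi$, which
  are fixed, and for $n=3$ the point~$0$, which maps to the fixed point~$\infty$. So the
  $3$-cycle is repelling within~$L$.

  (b) Let $\Omega=\diag(\bar\omega,\omega)$. With $e=(1-\bar\omega)u$ and $h=(1-\omega)v$,
  formula~\eqref{Eq:M} gives $\tr(\Omega^{-1}\DD N)=-3$. So $\Omega^{-1}\DD N$ has an
  eigenvalue of absolute value at least~$3/2$, and by~\eqref{Eq:sym} its cube is a
  multiplier.
\end{proof}

For type~(c), the multipliers depend only on $\tau$, and they are expressed by
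\begin{align*}
  R(r)={}&9r^{10}+63r^9-301r^8-1126r^7+7693r^6+3641r^5\\
     &-52375r^4-13526r^3+104463r^2+47919r-20987,\\
  S(r)={}&9r^{12}+162r^{11}+693r^{10}-1434r^9-11958r^8+32202r^7+182301r^6\\
     &-578742r^5-2069910r^4+919718r^3+3065685r^2-892254r-264295,\\
  T(r)={}&r^{12}+26r^{11}+230r^{10}+693r^9-3867r^8-5844r^7+123074r^6\\
     &-38381r^5-1320149r^4+420552r^3+4310940r^2-4206447r+1442574 .
\end{align*}

\begin{Lemma}[Multipliers of type (c)]\label{L:charpoly}
  For a cycle of type \textup{(c)} we have $\tau\ne-1$. With
  $r=(\rho\tau+\bar\rho)/(\tau+1)$, we have $R(r)\ne0$ and
  \[ \chi(X)=X^2-\frac{T(r)}{R(r)}\,X+\frac{S(r)}{R(r)} . \]
\end{Lemma}

\begin{proof}
  Put $\hat e(\zeta)=\hat u(\zeta)-\hat u(\omega\zeta)$ and
  $\hat h(\zeta)=\hat v(\zeta)-\hat v(\omega\zeta)$. After conjugation by $\diag(\mu,\nu)$,
  the matrix~\eqref{Eq:M} at $(u_j,v_j)$ becomes $K(\omega^j\zeta)/\Delta(\omega^j\zeta)$, where
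  \[ K=\begin{pmatrix}2A\hat u^2\hat e-B\hat v^2\hat h&B\hat v(2\hat u\hat h-\hat v\hat e)\\
        A\hat u(\hat u\hat h-2\hat v\hat e)&A\hat u^2\hat e-2B\hat v^2\hat h\end{pmatrix},
     \qquad \Delta=A\hat u^3-B\hat v^3, \]
  and $\det(K/\Delta)=2(A\hat u\hat e^2-B\hat v\hat h^2)/\Delta$. Since $u_j^3\ne v_j^3$,
  all three values $\Delta(\omega^j\zeta)$ are non-zero. Write $\sqrt{-3}=\omega-\bar\omega$.
  At $\zeta=-1$ we have $\hat u=A=3\sqrt{-3}$ and $\hat v=B=-3\sqrt{-3}$, so
  $\Delta(-1)=0$. This excludes $\tau=-1$.

  Let $\Nm\psi=\psi(\zeta)\psi(\omega\zeta)\psi(\omega^2\zeta)$. Each of
  \[ \Nm\Delta,\qquad 8\Nm\bigl(A\hat u\hat e^2-B\hat v\hat h^2\bigr),\qquad
     \tr\bigl(K(\omega^2\zeta)K(\omega\zeta)K(\zeta)\bigr) \]
  is invariant under $\zeta\mapsto\omega\zeta$ and involves only exponents of $\zeta$ between
  $-18$ and~$18$. (In the trace, the off-diagonal entries occur in pairs.) So each is a
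  combination of $\tau^{-6},\dots,\tau^6$. As $\tau=-(r-\bar\rho)/(r-\rho)$, multiplication by
  \[ C=\frac{(r^2-5r+13)^6}{8\cdot3^{22}\sqrt{-3}} \]
  turns each into a polynomial in~$r$ of degree at most~$12$. Inserting
  \eqref{Eq:family} and multiplying out, we obtain
  \begin{equation}\label{Eq:RST}
    \begin{gathered}
      C\Nm\Delta=R(r),\qquad 8\,C\Nm\bigl(A\hat u\hat e^2-B\hat v\hat h^2\bigr)=S(r),\\
      C\tr\bigl(K(\omega^2\zeta)K(\omega\zeta)K(\zeta)\bigr)=T(r).
    \end{gathered}
  \end{equation}
  Since $r\ne\rho,\bar\rho$, we have $C\neq0$, and the lemma follows.
\end{proof}

\begin{Remark}
  By the degree bound, \eqref{Eq:RST} can also be verified by evaluation at thirteen
  points. The substitution $\zeta=-(x-\bar\omega)/(x-\omega)$ gives
  $r=x+3-\frac1x-\frac1{x+1}$, an expression familiar from Shanks's simplest cubic
  fields~\cite{Sh}, so $x=1,\dots,13$ will do. For example, $x=1$ gives $\tau=1$ and
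  $r=5/2$. The values of $\Delta/(2\sqrt{-3})$ at $1,\omega,\omega^2$ are $22098$, $-4047$,
  $-114$, and the three expressions in~\eqref{Eq:RST} are $-2^{-12}$ times
  \[ 377595892,\qquad 224808004655,\qquad 19575129051 . \]

  We chose the coordinate $r$ so that $-S$, $T$, $-R$ are the polynomials $c_0$, $c_1$,
  $c_2$ obtained by interpolation in \cite[Proposition~5.5]{RSS}. This provides a
  further check.
\end{Remark}

\begin{Proposition}\label{P:3c}
  The $3$-cycles of type \textup{(c)} are unstable.
\end{Proposition}

\begin{proof}
  Suppose that \eqref{Eq:stable} holds. By Lemma~\ref{L:charpoly}, the monic polynomials
  \[ f=(S-sR)/9\qquad\text{and}\qquad g=T-tR \]
  of degree~$12$ then have a common zero. We apply Lemma~\ref{L:test} to the twelve nodes in
  Table~\ref{Tab}. They were chosen near the zeros of~$S$, but we use them only as
  exact numbers. Whatever $s$ and $t$ are, we have
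  \[ |f_k|\le\tfrac19\bigl(|S_k|+|R_k|\bigr),\qquad
     |T_k|-2|R_k|\le|g_k|\le|T_k|+2|R_k| . \]
  The table lists these bounds and the resulting bounds for $f_k^*$ and~$g_k^*$.
  Conjugate nodes give the same entries, because $R$, $S$, $T$ are real. In every row,
  $f_k^*\le\frac16$, the number $15|f_k|$ is less than the distance to the other nodes,
  and the last column exceeds the one before it. So $f$ and $g$ have no common zero, a
  contradiction.
\end{proof}

\begin{table}[htb]
  \small
  \[ \begin{array}{c|rrr|rrrrr|r}
      &\multicolumn{3}{c|}{\text{values}}&\multicolumn{5}{c|}{\text{upper bounds}}
      &\text{lower bound}\\
      r_k&|R_k|&|S_k|&|T_k|&|f_k|&f_k^*&|g_k|&g_k^*&\Theta_k&|g_k|\\ \hline
      -10.43        &0.460&0.007& 5.087&0.053&0.06& 6.1&10&0.97& 4.1\\
      -4.99         &0.360&0.039& 2.581&0.045&0.12& 3.4&22&1.72& 1.8\\
      -2.69         &0.322&0.007& 6.984&0.037&0.13& 7.7&34&2.16& 6.3\\
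      -1.52         &0.016&0.021&20.378&0.005&0.15&20.5&26&0.23&20.3\\
      -0.19         &0.125&0.034&11.414&0.018&0.14&11.7&31&0.96&11.1\\
      0.48          &0.119&0.037& 2.133&0.018&0.14& 2.4&40&1.23& 1.8\\
      1.12          &0.157&0.005& 1.572&0.019&0.12& 1.9&29&0.95& 1.2\\
      3.51          &0.045&0.036& 1.611&0.010&0.08& 1.8&15&0.27& 1.5\\
      2.56\pm2.68i  &0.052&0.056& 0.682&0.013&0.08& 0.8&15&0.35& 0.5\\
      -4.21\pm3.26i &1.050&0.043&10.169&0.122&0.07&12.3&15&3.24& 8.0
  \end{array} \]
  \caption{The data for Lemma~\ref{L:test}, with
    $\Theta_k=\frac32|f_k|(1+\frac{10}9g_k^*)$. The values have errors less than $0.001$;
    the bounds allow for this and are rounded outward.}
  \label{Tab}
\end{table}

\subsection{Points of order $4$}

Let $P=(3\sqrt{24641}-87)/5=76.78471\ldots$ be the positive solution of
$P^2=(255+2P)(168-2P)$, and put
\[ y_0=\sqrt{255+2P}=20.213100\ldots,\qquad y_1=\sqrt{168-2P}=3.798759\ldots, \]
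so that $y_0y_1=P$.

\begin{Proposition}\label{P:4}
  For $p=Z^3+24Z-22736+36P$, the map $N$ has the $4$-cycle
  \[ (13,y_0)\longmapsto(16,y_1)\longmapsto(13,-y_0)\longmapsto(16,-y_1)\longmapsto(13,y_0) \]
  in the coordinates $(x,y)\in\C^2$ given by $u=x+iy$, $v=x-iy$. Both multipliers lie in
  the open unit disk.
\end{Proposition}

\begin{proof}
  In these coordinates, $N$ is defined where $y(3x^2-y^2)\ne0$, which holds at the four
  points. The equations~\eqref{Eq:N} become
  \[ 2xx'+2yy'-x^2-y^2=a,\qquad 3x^2x'-2x^3+3y^2(2x-x')-6xyy'=b/2 , \]
  where $a=-8$ and $b/2=11368-18P$. For the first two arrows, they read
  \begin{align*}
    416+2P-169-(255+2P)&=-8,& 3718+30(255+2P)-78P&=11368-18P,\\
    416-2P-256-(168-2P)&=-8,& 1792+57(168-2P)+96P&=11368-18P,
  \end{align*}
  and these are true. The other two arrows follow from the symmetry
  $\Omega(x,y)=(x,-y)$, which interchanges $u$ and~$v$.

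  With $\xi=x-x'$, $\eta=y-y'$ and $w=3x^2-y^2$, the matrix~\eqref{Eq:M} takes the form
  \[ \frac1w\begin{pmatrix}4x\xi-2y\eta&-2y\xi\\
        2x\eta-(x^2+y^2)\xi/y&\ 2x\xi+w\eta/y\end{pmatrix}. \]
  At the first two points of the cycle, with errors less than $10^{-4}$ in each entry, it is
  \[ M_0\approx\begin{pmatrix}-8.3264&1.2321\\5.2067&0.0196\end{pmatrix},\qquad
     M_1\approx\begin{pmatrix}0.0127&-0.0302\\0.7362&6.4484\end{pmatrix}. \]
  So the real matrix $\Omega M_1M_0$ has trace in $(-1.31,-1.29)$ and determinant in
  $(0.67,0.70)$. As $1.31^2<4\cdot0.67$, its eigenvalues are complex conjugates, and the
  square of their absolute value is the determinant, which is less than~$1$.
  By~\eqref{Eq:sym}, the multipliers are the squares of these eigenvalues.
\end{proof}

\begin{Remark}
  The example comes from the ansatz $(c-k,y_0)\mapsto(c+k,y_1)\mapsto(c-k,-y_0)$ with $k\neq0$.
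  Requiring both steps to give the same $a$ and~$b$ leads to $y_0^2-y_1^2-4y_0y_1=4ck$ and
  $y_0^2+y_1^2=2c^2+\frac{10}9k^2$, which can be solved by square roots. We took
  $(c,k)=(\frac{29}2,\frac32)$ in order to be close to the parameters found in~\cite{RSS}.
  Indeed, $p$ is affinely equivalent to $Z^3+Z+169.86\ldots$
\end{Remark}

\subsection{Proof of Theorem~\ref{MT}}

Proposition~\ref{P:4} and Lemma~\ref{L:cardano} give a cubic~$p$ for which $W_p$ has a
$4$-cycle with all multipliers in the open unit disk. By Lemma~\ref{L:lift} and induction,
there is such a polynomial in every degree $d\ge3$. For all nearby polynomials, the cycle
persists and attracts an open set of starting vectors, which therefore do not converge to a
vector of roots. This proves~(1).

Every cycle of period $2$ or~$3$ for a cubic is unstable, by Propositions~\ref{P:list3},
\ref{P:2}, \ref{P:3ab} and~\ref{P:3c}. By Lemma~\ref{L:repel}, it does not attract a
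neighborhood, even within the plane $z_1+z_2+z_3=0$. This proves~(2).\qed

\end{document}
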